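\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calP}{\mathcal{P}}

\title{Optimal Random-Order Contention Resolution\\ for Bipartite Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study random-order online contention resolution schemes (RO-OCRS) for matchings under edge arrivals. Pollner, Roghani, Saberi and Wajc obtained balance ratios of $0.456$ in bipartite graphs and $0.45$ in general graphs. MacRury, Ma and Grammel raised these to $0.478$ and $0.474$, and showed that no scheme beats $\frac12$, even in bipartite graphs.

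We give a $\frac12$-balanced RO-OCRS for every fractional matching in every bipartite graph, which is optimal. This ratio was previously known only in the limit of vanishing edge probabilities. For general graphs we give an explicit $0.487$-balanced scheme, which also improves the best known lower bound on the correlation gap of general matchings. Whether $\frac12$ is attainable in general graphs remains open.
\end{abstract}

\section{Introduction}

A matching platform often learns whether a worker and a job are compatible only at the moment it must commit to the pair. A standard approach is to solve a linear program that respects the matching constraints in expectation, and to round its solution online. The rounding has to settle conflicts between pairs that share a worker or a job, without being unfair to any one pair. Pollner, Roghani, Saberi and Wajc \cite{PRSW} used this approach for pricing in the gig economy, with the pairs inspected in random order. We determine how much this rounding step must lose in bipartite graphs.

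\subsection{Background: Contention Resolution Schemes}

Throughout, $G=(V,E)$ is a finite simple graph, and
\[
\calP(G):=\Big\{x\in\mathbb{R}^E_{\ge0}\ \Big|\ \sum_{e\ni v}x_e\le1\ \ \forall v\in V\Big\}.
\]
Contention resolution schemes were introduced in \cite{CVZ}, and online versions in \cite{FSZ,LS}.

\begin{Def}
An \emph{RO-OCRS} is given $G$ and $x\in\calP(G)$. Each edge $e$ is \emph{active} with probability $x_e$, independently. The edges arrive in uniformly random order and reveal whether they are active. On each arrival of an active edge, the scheme decides irrevocably whether to add it to a matching $\mu$. The scheme is \emph{$c$-balanced} if $\Pr[e\in\mu]\ge c\cdot x_e$ for all $e$.
\end{Def}

Brubach et al.~\cite{BGMMS} achieved $c=\frac12(1-\e^{-2})\approx0.432$. The main theorem of \cite{PRSW} gives $0.456$ in bipartite graphs and $0.45$ in general graphs. The best bounds to date are $0.478$ and $0.474$, due to MacRury, Ma and Grammel \cite{MMG}. They also proved that for every $c>\frac12$ and all large $n$, no RO-OCRS is $c$-balanced on $K_{n,n}$ with $x\equiv1/n$. Ma, MacRury and Nuti \cite{MMN} then showed that the ratio $\frac12-o(1)$ is attainable as $\max_e x_e\to0$.

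\subsection{Our Contributions}

Our main result closes the gap in bipartite graphs.

\begin{thm}\label{thm:bip}
For every bipartite graph $G$ and every $x\in\calP(G)$, there is an RO-OCRS with $\Pr[e\in\mu]=x_e/2$ for all $e\in E$. For every $\eps>0$, a $(\frac12-\eps)$-balanced version runs in time polynomial in the input size and $1/\eps$.
\end{thm}

By the upper bound of \cite{MMG}, the constant $\frac12$ is best possible. In general graphs we do not reach $\frac12$, but we halve the remaining gap.

\begin{thm}\label{thm:gen}
There is a polynomial-time $0.487$-balanced RO-OCRS for matchings in general graphs.
\end{thm}

In general graphs, $0.474$ was the best bound known even for offline schemes \cite{MMG}. So Theorem~\ref{thm:gen} and linearity of expectation give a new bound on the correlation gap.

\begin{cor}
For every $x\in\calP(G)$ and all weights $w\ge0$, the heaviest matching among the active edges has expected weight at least $0.487\sum_e w_ex_e$.
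\end{cor}

\subsection{Techniques}

The analyses of \cite{PRSW,MMG} show that an edge is available by exhibiting one of a few local configurations around it. This ignores all other ways in which it can be available. To reach $\frac12$ we can afford no such loss, since the hard instance has no slack.

We instead prescribe the probability that each edge is matched by each time, and calibrate the attenuation to meet this schedule. Such calibration was used by Ezra et al.~\cite{EFGT} for adversarial order. MacRury and Ma \cite{MM} combined it with induction in continuous time for vertex arrivals, and we follow their outline. The obstacle is that the two endpoints of an edge need not be free independently, and their correlation can have the wrong sign even in bipartite graphs (see \cite{MMG} for an adversarial-order example).

We overcome this in two steps. First, a maximum principle bounds the negative correlation across an edge $e$ by a weighted count $K_e$ of closed walks through $e$. Second, we design a schedule that pays for $K_e$ exactly. An edge with large $x_e$ has some slack, because it cannot block itself. We use this slack to postpone the edge, which keeps its endpoints free for longer and so compensates their other edges. That edges with slack should yield to their neighbors is an idea of \cite{PRSW}. Here they yield \emph{time}, and still receive their full share by the end.

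For general graphs we use a fixed two-phase attenuation, analyzed through Jensen's inequality.

\subsection{Further related work}

Offline schemes can be $0.509$-balanced in bipartite graphs \cite{NV}, and cannot beat $0.544$ \cite{KS}. For adversarial order, Aminian, Niazadeh and Nuti \cite{ANN} use a positive correlation inequality for Gibbs measures on bipartite matchings. The greedy matchings we study are not of that form. For the sequential pricing problem of \cite{PRSW}, Derakhshan, Ghasemi and MacRury \cite{DGM} have since obtained a $(1-1/\e)$-approximation by other means, so we claim no improvement for that application.

\section{The Algorithmic Template Via Poisson Clocks}\label{sec:template}

We discard edges with $x_e=0$, and write $x_{uw}=0$ for non-edges. We may assume that the edges arrive at independent times $t_e\sim\mathrm{Unif}[0,1]$, since the scheme can sample $|E|$ uniform times, sort them, and assign them in order of arrival. A vertex is \emph{free} while it is unmatched. As in \cite{LS,PRSW}, a scheme is specified by \emph{attenuation functions} $a_e:[0,1]\to[0,1]$:
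\begin{quote}
If $e$ arrives at time $t$, is active, and has both endpoints free, then match $e$ with probability $a_e(t)$.
\end{quote}

It is convenient to describe such schemes by rates. Given bounded, piecewise continuous $y_e:[0,1]\to\mathbb{R}_{\ge0}$, let $\Lambda_e(t):=\int_0^ty_e$. In the \emph{greedy process}, each edge $e$ has an independent Poisson clock of rate $y_e(t)$, and is matched if its clock rings while both endpoints are free. Only the first ring of a clock matters, and its time has density $y_e\e^{-\Lambda_e}$. So if
\begin{equation}\label{eq:adm}
a_e(t):=y_e(t)\,\e^{-\Lambda_e(t)}/x_e\le1\qquad\text{for all }e,t,
\end{equation}
then the scheme with these attenuation functions has the same law as the greedy process. We call such rates \emph{admissible}. The set $S_t$ of free vertices is a Markov chain.

Fix an edge $e=uv$, and let $H:=G-u-v$. Let $S^H_t$ be the set of free vertices when the process is run on $H$ with the same clocks. Define
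\[
U_t:=\exp\Big(-\int_0^t\sum_{w\in S^H_s}y_{uw}(s)\,ds\Big),\qquad
V_t:=\exp\Big(-\int_0^t\sum_{w\in S^H_s}y_{vw}(s)\,ds\Big),\qquad
F_e(t):=\E[U_tV_t].
\]

\begin{lem}\label{lem:basic}
We have $\Pr[u,v\in S_t]=\e^{-\Lambda_e(t)}F_e(t)$, and so
\[
\Pr[e\text{ is matched by time }r]=\int_0^ry_e(t)\Pr[u,v\in S_t]\,dt=x_e\int_0^ra_e(t)F_e(t)\,dt .
\]
Moreover, $\E[U_t]$ is the probability that $u$ is free at time $t$ in the process on $G-v$.
\end{lem}
\begin{proof}
While $u$ and $v$ are free, the processes on $G$ and on $H$ agree on $H$. So both are free at time $t$ if and only if $e$ has not rung, and no edge $uw$ or $vw$ has rung at a time $s\le t$ with $w\in S^H_s$. Given the clocks of $H$, this has probability $\e^{-\Lambda_e(t)}U_tV_t$. The last claim is proved in the same way.
\end{proof}

\subsection{Warm-Up and Motivation}

The rates $y_e\equiv x_e$ correspond to $a_e(t)=\e^{-x_et}$. The trivial bound $F_e(t)\ge\e^{-2(1-x_e)t}$ then recovers the ratio $\frac12(1-\e^{-2})$.

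To see where $\frac12$ comes from, suppose that the two endpoints of every edge were free independently. If each edge $e$ is matched by time $t$ with probability $x_e\cdot\frac t{1+t}$, then each vertex is free with probability at least $\frac1{1+t}$. So $e$ is available with probability at least $\frac1{(1+t)^2}$, which is exactly enough to sustain this schedule. This is the calculation behind the vanishing regime \cite{MMN}. It has no room to spare, so in the next section we perturb the schedule to absorb the correlations.

\section{RO-OCRS for Bipartite Matching: Reaching $\frac12$}\label{sec:bip}

In this section $G$ is bipartite, with sides $L$ and $R$. An edge with $x_e=1$ is isolated and can be handled separately, so we assume $0<x_e<1$ for all $e$.

\subsection{Overview}

Define
\[
\chi_e:=x_e(1-x_e),\qquad \sigma_u:=\sum_{e\ni u}x_e\chi_e,\qquad
\bar y(t):=1+0.4t^3,\qquad \Theta(t):=\int_0^t\bar y=t+0.1t^4 .
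\]
Note that $\chi_e\le\frac14$ and $\sigma_u\le\frac14$. Our main technical lemma bounds the negative correlation across an edge.

\begin{lem}\label{lem:corr}
There are numbers $K_e\ge0$, depending only on $G$ and $x$, with
\begin{equation}\label{eq:K}
K_{uv}\le\frac{\sigma_u+\sigma_v}2\quad\forall uv\in E,\qquad\qquad\sum_{e\ni u}x_eK_e\le\sigma_u\quad\forall u\in V,
\end{equation}
such that the following holds. If the rates are continuous and $y_f(t)\le\bar y(t)x_f$ for all $f$ and all $t\le r$, then every edge $e=uv$ satisfies
\[
F_e(r)\ge\exp(-0.64\,r^4K_e)\cdot\E[U_r]\cdot\E[V_r].
\]
\end{lem}

\paragraph{The schedule.} We aim to match $e$ by time $t$ with probability
\[
Z_e(t):=\frac{x_et}{1+t}\cdot g_e(t),\qquad\text{where}\qquad
g_e(t):=1-\frac{\chi_e}3(1-2t^2+t^3)+\frac{K_e}3\,t(1-t).
\]
The $\chi_e$ term postpones the edge, and the $K_e$ term brings it forward. Both vanish at $t=1$, so $Z_e(1)=x_e/2$. Let
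\[
\gamma(t):=\frac{6t^2-3t^4-1}3\in\Big[-\frac13,\frac23\Big],\qquad
D(t):=\frac{t(1-t)(1-t^2)}3\in\Big[0,\frac1{12}\Big].
\]
Differentiating gives
\begin{equation}\label{eq:z}
z_e(t):=Z_e'(t)=\frac{x_e}{(1+t)^2}\Big(1+\chi_e\gamma(t)+K_e\Big(2D(t)-\frac23t^4\Big)\Big).
\end{equation}
Since $K_e\le\frac14$, we have $z_e\ge\frac3{16}x_e>0$. By the second bound in \eqref{eq:K}, the postponements at a vertex outweigh the advances:
\begin{equation}\label{eq:q}
1-\sum_{e\ni u}Z_e(t)\ \ge\ \frac{1+\sigma_uD(t)}{1+t}.
\end{equation}

\paragraph{The rates.} For $e=uv$ we set
\begin{equation}\label{eq:rates}
y_e(t):=\min\Big\{\bar y(t)x_e,\ \frac{z_e(t)}{\Pr[u,v\in S_t]}\Big\}.
\end{equation}
The right-hand side is a Lipschitz function of the law of $S_t$. So the forward equation of the chain has a unique solution on $[0,1]$, and the rates are continuous. We say that the process is \emph{on schedule until $r$} if the second term attains the minimum for all $e$ and all $t\le r$. In that case each edge $e$ is matched by time $t\le r$ with probability exactly $Z_e(t)$.

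Our second lemma quantifies the slack that an edge gets from not blocking itself.

\begin{lem}\label{lem:own}
Let $\lambda(r):=r(0.745-0.265r)$. If the process is on schedule until $r$, then every edge $e=uv$ satisfies
\[
\E[U_r]\ge\frac{1+\sigma_uD(r)}{1+r}\cdot\e^{x_e\lambda(r)},
\]
and symmetrically for $\E[V_r]$.
\end{lem}

We prove these lemmas in Sections \ref{sec:corr} and \ref{sec:own}, and combine them in Section~\ref{sec:combine}. Both use a standard monotonicity property. Write $S\preceq S'$ if $S\cap L\subseteq S'\cap L$ and $S\cap R\supseteq S'\cap R$.

\begin{fact}\label{fact:mono}
Two greedy processes with the same clocks, started from $S\preceq S'$, stay in this order.
\end{fact}
\begin{proof}
Let $ab$ ring, with $a\in R$ and $b\in L$. If it is matched in both processes or in neither, the order is kept. If it is matched only in $S$, then $b\in S'$, so $a\notin S'$, and $S-a-b\preceq S'$. The remaining case is symmetric.
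\end{proof}

\subsection{Lower Bounding $\E[U_rV_r]$}\label{sec:corr}

Fix $r$ and $e=uv$, with $u\in L$ and $v\in R$. Let $X=(x_{ww'})$ be the weighted adjacency matrix of $H$. Let $\mathbf{x}_u:=(x_{uw})_{w\in V(H)}$, and define $\mathbf{x}_v$ likewise. The row sums $d_w$ of $X$ satisfy $d_w\le1-x_{uw}-x_{vw}$.

We measure time backwards, by $\tau:=\Theta(r)-\Theta(t)\in[0,1.1]$. In this time scale the rates are $\hat y_f:=y_f/\bar y\le x_f$. For $S\subseteq V(H)$, let
\[
h^u(\tau,S):=\E[U_r/U_t\mid S^H_t=S]\in[\e^{-\tau},1],\qquad
\rho_w(\tau,S):=\frac{h^u(\tau,S-w)}{h^u(\tau,S)}\quad(w\in S).
\]
The function $h^u$ depends only on the free vertices in $R$ along the trajectory. So Fact~\ref{fact:mono} gives $\rho_a\ge1$ for $a\in R$, and $\rho_b\le1$ for $b\in L$. We define the worst-case influences
\[
A^u_a(\tau):=\max_{S\ni a}\rho_a(\tau,S)-1\quad(a\in R),\qquad
B^u_b(\tau):=\max_{S\ni b}\frac1{\rho_b(\tau,S)}-1\quad(b\in L),
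\]
and extend both by zero to nonnegative vectors on $V(H)$. Define $h^v,A^v,B^v$ in the same way, with the sides exchanged. We bound these vectors using the power series
\[
\beta(\tau,\xi):=\int_0^\tau\e^{s}\sinh\big((\tau-s)\xi\big)\,ds,\qquad
\alpha(\tau,\xi):=\tau+\xi\int_0^\tau\beta(s,\xi)\,ds .
\]

\begin{lem}\label{lem:infl}
For all $w\in V(H)$,
\[
B^u_w(\tau)\le\big(\beta(\tau,X)\mathbf{x}_u\big)_w\qquad\text{and}\qquad d_wA^u_w(\tau)\le1.005\,\big(\alpha(\tau,X)\mathbf{x}_u\big)_w .
\]
The same holds with $v$ in place of $u$.
\end{lem}
\begin{proof}
We drop the superscript $u$ and the argument $\tau$. The backward equation reads
\[
\partial_\tau\ln h(S)=-\sum_{w\in S}\hat y_{uw}+\sum_{f\subseteq S}\hat y_f\Big(\frac{h(S\setminus f)}{h(S)}-1\Big).
\]
Subtracting this from the equation for $S-w$ gives
\begin{align*}
\partial_\tau\ln\rho_w(S)=\hat y_{uw}&+\sum_{c\in S-w}\hat y_{wc}\big(1-\rho_w(S)\rho_c(S-w)\big)\\
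&+\sum_{f\subseteq S-w}\hat y_f\,\frac{h(S\setminus f)}{h(S-w)}\big(\rho_w(S\setminus f)-\rho_w(S)\big).
\end{align*}
The last sum is nonpositive when $S$ maximizes $\rho_w$, and nonnegative when $S$ minimizes $\rho_w$. Each of $A_a$ and $B_b$ is a maximum of finitely many $C^1$ functions. So it is Lipschitz, and for almost every $\tau$ its derivative is that of a maximizer.

For $a\in R$, take a set $S$ maximizing $\rho_a$, and write $\rho:=1+A_a\ge1$. Then
\[
A_a'\le\hat y_{ua}\,\rho+\sum_{b\in S}\hat y_{ab}\cdot\frac{\rho}{1+B_b}\,(1+B_b-\rho).
\]
The factor multiplying $\hat y_{ab}$ is negative if $\rho>1+B_b$, and is at most $B_b$ otherwise. For $b\in L$, take a set $S$ minimizing $\rho_b$. Since $\hat y_{ub}=0$, we get $B_b'\le\sum_{a\in S}\hat y_{ab}(A_a-B_b)$. Hence, coordinatewise,
\begin{equation}\label{eq:ode}
A_w'\le x_{uw}(1+A_w)+(XB)_w,\qquad B'\le XA,\qquad A(0)=B(0)=0 .
\end{equation}

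Since $1+A_w\le\e^\tau$ and $X\ge0$, the pair $(A,B)$ is dominated by the solution of
\[
\bar A'=\e^\tau\mathbf{x}_u+X\bar B,\qquad\bar B'=X\bar A,\qquad\bar A(0)=\bar B(0)=0 .
\]
This solution has $\bar B=\beta(\tau,X)\mathbf{x}_u$, which proves the first bound. Substituting it into \eqref{eq:ode} and applying Gr\"onwall's inequality gives $A_w\le\e^{x_{uw}\tau}(\alpha(\tau,X)\mathbf{x}_u)_w$. Finally,
\[
d_w\e^{x_{uw}\tau}\le\max_{0\le x\le1}(1-x)\e^{1.1x}=\e^{0.1}/1.1<1.005 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:corr}]
The processes $U_th^u(\tau,S^H_t)$ and $V_th^v(\tau,S^H_t)$ are martingales in $t$. Let $m(t)$ be the expectation of their product. Then $m(0)=\E[U_r]\E[V_r]$ and $m(r)=F_e(r)$. Writing $S=S^H_t$, we have
\[
m'(t)=\E\Big[U_tV_t\,h^u(S)h^v(S)\sum_{f\subseteq S}y_f(t)\Big(\frac{h^u(S\setminus f)}{h^u(S)}-1\Big)\Big(\frac{h^v(S\setminus f)}{h^v(S)}-1\Big)\Big].
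\]
Consider $f=ab$ with $a\in R$ and $b\in L$. The first bracket lies in $[-B^u_b,A^u_a]$, and the second lies in $[-B^v_a,A^v_b]$. So their product is at least $-A^u_aB^v_a-A^v_bB^u_b$. Summing over $f$ and using Lemma~\ref{lem:infl},
\[
\frac{m'(t)}{m(t)}\ge-\bar y(t)\sum_wd_w\big(A^u_wB^v_w+A^v_wB^u_w\big)\ge-2.01\,\bar y(t)\cdot\mathbf{x}_u^\top\alpha(\tau,X)\beta(\tau,X)\,\mathbf{x}_v .
\]
Integrating over $t\in[0,r]$ gives
\[
\ln\frac{m(r)}{m(0)}\ge-\mathbf{x}_u^\top k(\Theta(r),X)\,\mathbf{x}_v,\qquad\text{where}\qquad k(\theta,\xi):=2.01\int_0^\theta\alpha(\tau,\xi)\beta(\tau,\xi)\,d\tau .
\]

The power series $k$ has nonnegative coefficients, and each of its monomials is divisible by $\theta^4\xi$. Since $\Theta(r)\le1.1r$, we have $k(\Theta(r),X)\le r^4k(1.1,X)$ entrywise. This proves the claimed inequality with
\[
K_e:=\frac{\mathbf{x}_u^\top k(1.1,X)\,\mathbf{x}_v}{0.64}=\sum_{j\ge1}c_j\,\mathbf{x}_u^\top X^j\mathbf{x}_v ,
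\]
where the $c_j\ge0$ are absolute constants.

It remains to prove \eqref{eq:K}. From $\beta(\tau,1)=\frac12(\tau\e^\tau-\sinh\tau)$ we compute
\begin{align*}
\frac{k(\theta,1)}{1.005}={}&\e^\theta(\theta^2-2\theta+2)-2-\theta\cosh\theta+\sinh\theta
+\frac14\big(\e^\theta(\theta-1)+2-\cosh\theta\big)^2 .
\end{align*}
At $\theta=1.1$ the right-hand side is $0.6343\ldots$, so $k(1.1,1)<0.64$ and $\sum_jc_j\le1$. It therefore suffices to prove \eqref{eq:K} for each term $\mathbf{x}_u^\top X^j\mathbf{x}_v$ with $j\ge1$.

Any symmetric nonnegative matrix $P$ satisfies $p^\top Pq\le\frac12\sum_w(P\mathbf{1})_w(p_w^2+q_w^2)$. Taking $P=X^j$, for which $(P\mathbf{1})_w\le d_w$, gives $\mathbf{x}_u^\top X^j\mathbf{x}_v\le\frac12(\sigma_u+\sigma_v)$.

For the second bound, let $Y$ be the weighted adjacency matrix of $G-u$, and let $p:=(x_{uw})_{w\ne u}$. Walks in $G-u-v$ are also walks in $G-u$, so $\mathbf{x}_u^\top X^j\mathbf{x}_v\le(Y^{j+1}p)_v$. Multiplying by $x_{uv}$ and summing over $v$ gives at most
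\[
p^\top Y^{j+1}p\le\sum_w(1-x_{uw})\,x_{uw}^2=\sigma_u .\qedhere
\]
\end{proof}

\subsection{Lower Bounding $\E[U_r]$}\label{sec:own}

\begin{proof}[Proof of Lemma~\ref{lem:own}]
Assume $r>0$ and $u\in L$, and write $x=x_e$. Run the processes on $G$ and on $G-v$ with the same clocks. By Fact~\ref{fact:mono}, whenever $u$ is free in $G$ it is also free in $G-v$. So $u$ is free at time $r$ in $G-v$ on each of two disjoint events:
\begin{itemize}
\item $u$ is free at time $r$ in $G$;
\item $e$ is matched in $G$ at some time $t\le r$, and no other edge at $u$ rings during $(t,r]$.
\end{itemize}
By \eqref{eq:q}, the first event has probability at least $q:=\frac{1+\sigma_uD(r)}{1+r}$. By Jensen's inequality, the second has probability at least
\[
\int_0^rz_e(t)\,\e^{-(1-x)(\Theta(r)-\Theta(t))}dt\ \ge\ Z_e(r)\,\e^{-(1-x)\bar\tau},
\]
where integration by parts gives $\bar\tau=\int_0^r\bar y(t)\frac{Z_e(t)}{Z_e(r)}\,dt$.

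We first bound $\bar\tau$. The function $1-2t^2+t^3$ decreases from $1$ to $0$ on $[0,1]$. Hence $g_e\ge\frac{11}{12}$, and $g_e(t)\le g_e(r)+\frac1{48}\le\frac{45}{44}g_e(r)$ for $t\le r$. Using also $Z_e(t)\le Z_e(r)$,
\[
\bar\tau\le\frac{45}{44}\,r\int_0^1\frac{s(1+r)}{1+sr}\,ds+0.1r^4\le\Big(\frac{45}{44}\cdot2(1-\ln2)+0.1\Big)r\le0.73r .
\]
Next, let $\delta:=1-r$. Then
\[
\frac{Z_e(r)}{q}=\frac{xr\,g_e(r)}{1+\sigma_uD(r)}\ge xr\Big(1-\frac{\delta(1+2r-r^2-r^3)}{12}\Big)\ge xr\Big(1-\frac\delta6\Big).
\]
Moreover,
\[
\e^{-0.73r}\Big(1-\frac\delta6\Big)\ge0.48\,(1+0.73\delta+0.26\delta^2)\Big(1-\frac\delta6\Big)\ge0.48+0.265\delta=\frac{\lambda(r)}r .
\]
Combining these bounds with Lemma~\ref{lem:basic} and $\lambda(r)\le r$,
\[
\E[U_r]\ge q\big(1+x\lambda(r)\,\e^{0.73x\lambda(r)}\big)\ge q\,\e^{x\lambda(r)} .
\]
The last step uses $(\e^s-1)/s\le\e^{s/2+s^2/24}\le\e^{0.73s}$ for $s\in(0,1]$.
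\end{proof}

\subsection{Staying on Schedule}\label{sec:combine}

We need one elementary fact, whose proof is deferred to Appendix~\ref{app:bip}.

\begin{fact}\label{fact:num}
For $r\in(0,1]$, we have $\gamma(r)\le2\lambda(r)$ and
$\frac14\gamma(r)^++\big(\Theta(r)-2\lambda(r)\big)^+<\ln\bar y(r)$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
Suppose that the process is on schedule until $r>0$, and fix $e=uv$. We omit the argument $r$. By \eqref{eq:K}, we have $(1+\sigma_uD)(1+\sigma_vD)\ge1+2K_eD$. So Lemmas \ref{lem:corr} and \ref{lem:own} give
\[
F_e\ge\frac{1+2K_eD}{(1+r)^2}\,\exp\big(2x_e\lambda-0.64r^4K_e\big).
\]
On the other hand, $2K_eD\le\frac1{24}$ and $\frac23\cdot\frac{24}{25}=0.64$. So \eqref{eq:z} gives
\[
\frac{(1+r)^2z_e}{x_e(1+2K_eD)}=1+\frac{\chi_e\gamma-\frac23r^4K_e}{1+2K_eD}\le\exp\big(\chi_e\gamma^+-0.64r^4K_e\big).
\]
When we divide these bounds, the terms in $K_e$ cancel:
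\begin{equation}\label{eq:key}
\frac{z_e}{x_eF_e}\le\exp\big(\chi_e\gamma^+-2x_e\lambda\big).
\end{equation}
Since $\Lambda_e\le x_e\Theta$, Lemma~\ref{lem:basic} and Fact~\ref{fact:num} now yield
\begin{equation}\label{eq:strict}
\frac{z_e}{x_e\Pr[u,v\in S_r]}\le\exp\big(\chi_e\gamma^++x_e(\Theta-2\lambda)\big)<\bar y(r).
\end{equation}

At $r=0$, the left-hand side of \eqref{eq:strict} equals $1-\chi_e/3<\bar y(0)$. Suppose that it reaches $\bar y(r)$ at some time, for some edge. By continuity there is a first such time $r>0$. The process is on schedule until $r$, which contradicts \eqref{eq:strict}. So the process is on schedule until time $1$, and $\Pr[e\in\mu]=Z_e(1)=x_e/2$.

The rates are admissible. Indeed, $a_e=z_e/(x_eF_e)$, and this is at most $1$ by \eqref{eq:key}, since $\chi_e\le x_e$ and $\gamma^+\le2\lambda$. The polynomial-time version estimates the probabilities in \eqref{eq:rates} by sampling; see Appendix~\ref{app:bip}.
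\end{proof}

\section{RO-OCRS for General Graphs}\label{sec:gen}

We now prove Theorem~\ref{thm:gen}. As in \cite{MMG}, we first reduce to the case $\sum_{e\ni u}x_e=1$ for all $u$. Take two copies of $G$, and join the two copies of each vertex $u$ by an edge of value $1-\sum_{e\ni u}x_e$. The scheme simulates all the added edges, and outputs only the matched edges of the original copy.

\paragraph{The rates.} Let $\nu(x):=x^2$ for $x\le\frac12$, and $\nu(x):=\frac12-(1-x)^2$ for $x>\frac12$. We set
\[
y_e(t):=\begin{cases}x_e-0.4\,\nu(x_e)&t\le0.7,\\ x_e+0.6\,\nu(x_e)&t>0.7.\end{cases}
\]
Note that $\Lambda_e(t)\le x_et$. The following fact is proved in Appendix~\ref{app:gen}.

\begin{fact}\label{fact:nu}
Let $x\in(0,1]$ and $\kappa:=\nu(x)/x$.
\begin{enumerate}
\item[(a)] We have $\kappa\le x$, $\kappa\le0.586$ and $\kappa-x/2\le0.268$.
\item[(b)] If $x'\ge0$ and $x+x'\le1$, then $\nu(x)+\nu(x')\ge\frac12(x+x')^2$.
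\item[(c)] The rates above are admissible. An edge $e$ of value $x$ satisfies $y_e(t)\e^{-\Lambda_e(t)}\ge b\,\e^{-bt}$, where $b:=x(1-0.4\kappa)$.
\end{enumerate}
\end{fact}

\paragraph{A reference distribution.} Let $\varphi(s):=(1-\e^{-s})/s$. Let $T\in[0,1]$ be an independent random time with density $\pi(t):=\e^{-1.6t}/\varphi(1.6)$. Direct integration gives
\begin{gather*}
\E[T]=0.372029\ldots,\qquad\E[(T-0.7)^+]=0.021514\ldots,\\
\Pr[T>0.7]=0.15584\ldots,\qquad\E[\ln\pi(T)]=0.10027\ldots.
\end{gather*}
By Lemma~\ref{lem:basic} and Jensen's inequality,
\begin{equation}\label{eq:jensen}
\ln\frac{\Pr[e\in\mu]}{x_e}=\ln\E\Big[\frac{a_e(T)F_e(T)}{\pi(T)}\Big]\ge\E[\ln a_e(T)]+\E[\ln F_e(T)]-0.1003 .
\end{equation}
We bound the two expectations in turn.

\subsection{Lower Bounding $\E[\ln F_e(T)]$}

Fix $e=uv$, and let $p_w:=x_{uw}+x_{vw}$ for $w\in V(H)$. We first show that $w$ is often matched within $H$, unless $p_w$ is large.

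\begin{lem}\label{lem:w}
For every $w\in V(H)$, writing $p=p_w$,
\[
\E\int_0^T\Pr[w\in S^H_t]\,dt\le Q(p):=0.37203-(1-p)(0.0626+0.0117p).
\]
\end{lem}
\begin{proof}
Let $f\ni w$ be an edge of $H$ of value $x$, and define $\kappa$ and $b$ as in Fact~\ref{fact:nu}. The edges of $H$ adjacent to $f$ have total value at most $2-p-2x$. The edge $f$ is matched if it rings before all of them. So by Fact~\ref{fact:nu}(c), it is matched by time $t$ with probability at least
\[
b\int_0^t\e^{-\omega s}ds,\qquad\text{where}\qquad\omega:=2-p-2x+b=2-p-x(1+0.4\kappa)>0 .
\]
The function
\[
J(\omega):=\E\int_0^T\!\!\int_0^t\e^{-\omega s}\,ds\,dt=\frac1\omega\Big(\E[T]-\frac{\varphi(1.6+\omega)-\e^{-1.6}\varphi(\omega)}{1-\e^{-1.6}}\Big)
\]
is convex, with $J(1.3)=0.08100\ldots$ and $J'(1.3)=-0.01526\ldots$. Its tangent at $1.3$ gives $J(\omega)\ge0.1008-0.0153\,\omega$ for all $\omega>0$. By Fact~\ref{fact:nu}(a),
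\begin{align*}
\frac{b\,J(\omega)}x&\ge0.0702-0.02808\kappa+0.0153x(1-0.16\kappa^2)+0.0153p(1-0.4\kappa)\\
&\ge0.0702-0.02808(\kappa-x/2)+0.0117p\ \ge\ 0.0626+0.0117p .
\end{align*}
The edges of $H$ at $w$ have total value $1-p$, and at most one of them is matched. Summing over these edges proves the lemma.
\end{proof}

\begin{lem}\label{lem:F}
For every edge $e$, we have $\E[\ln F_e(T)]\ge-0.6191\,(1-x_e)$.
\end{lem}
\begin{proof}
Applying Jensen's inequality to $F_e=\E[U V]$ gives
\[
-\E[\ln F_e(T)]\le\sum_{w\in V(H)}\E\int_0^T\big(y_{uw}(t)+y_{vw}(t)\big)\Pr[w\in S^H_t]\,dt .
\]
Fix $w$, and let $p:=p_w$ and $N:=\nu(x_{uw})+\nu(x_{vw})$. Then $y_{uw}+y_{vw}=p-0.4N+N\cdot\mathbf{1}[t>0.7]$. By Lemma~\ref{lem:w}, the term for $w$ is at most $(p-0.4N)\,Q(p)+0.02152N$.

This bound is decreasing in $N$, and $N\ge p^2/2$ by Fact~\ref{fact:nu}(b). So the term is at most
\[
p\big((1-0.2p)Q(p)+0.01076p\big)=p\big(0.30943-0.000226p+0.00152p^2-0.00234p^3\big)\le0.30955\,p,
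\]
where we used $0.00152p^2-0.00234p^3<10^{-4}$. Finally, $\sum_wp_w=2(1-x_e)$.
\end{proof}

\subsection{Lower Bounding $\E[\ln a_e(T)]$}

\begin{lem}\label{lem:a}
For every edge $e$, we have $\E[\ln a_e(T)]\ge-0.6191\,x_e$.
\end{lem}
\begin{proof}
Write $x=x_e$ and $\kappa=\nu(x)/x$. Since $\Lambda_e(t)=xt-x\kappa\,(0.4t-(t-0.7)^+)$, we have $\E[\Lambda_e(T)]\le0.3721x-0.127x\kappa$. Using \eqref{eq:adm} and $x\ge\kappa$,
\[
\E[\ln a_e(T)]+0.6191x\ge0.8442\ln(1-0.4\kappa)+0.1558\ln(1+0.6\kappa)+0.247\kappa+0.127\kappa^2 .
\]
We have $\ln(1-s)\ge-s-0.6s^2$ for $0\le s\le0.2344$, and $\ln(1+s)\ge s-s^2/2$ for $s\ge0$. So the right-hand side is at least $0.002\kappa+0.017\kappa^2\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
By \eqref{eq:jensen} and Lemmas \ref{lem:F} and \ref{lem:a},
\[
\Pr[e\in\mu]\ge\e^{-0.7194}\,x_e>0.487\,x_e .
\]
The attenuation functions are explicit, so the scheme runs in polynomial time.
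\end{proof}

\section{Discussion}

The optimal balance ratio of an RO-OCRS is $\frac12$ in bipartite graphs, and lies in $[0.487,0.5]$ in general graphs. We expect the latter to be $\frac12$ as well, but we have not proved this.

Bipartiteness enters our proof through Fact~\ref{fact:mono}, which fixes the sign of every influence. In particular, deleting $v$ can only help $u$ to stay free. In a general graph, a common neighbor of $u$ and $v$ creates a negative correlation of order $r^2\,\mathbf{x}_u^\top\mathbf{x}_v$. This term satisfies bounds similar to \eqref{eq:K}, but our estimates of its size exceed what the schedule can pay for. Those estimates take a worst case over all sets of free vertices. Bounding the influences at a typical set seems the most promising way forward.

We also use that $G$ is simple, through the gain in \eqref{eq:key} from an edge not blocking itself. Is $\frac12$ attainable in bipartite multigraphs?

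\appendix

\section{Omitted Proofs of Section \ref{sec:bip}}\label{app:bip}

\begin{proof}[Proof of Fact~\ref{fact:num}]
Adding the inequalities $3r^4+\frac13\ge2r^2$ and $4r^3+\frac23\ge4r^2$ gives $\gamma\le\frac43r^3$. Since also $\gamma\le\frac23$, we get $\gamma\le0.96r\le2\lambda$.

For the second claim, concavity gives $\ln\bar y(r)\ge r^3\ln1.4>r^3/3$. So it suffices to show that $\frac14\gamma^++(\Theta-2\lambda)^+\le r^3/3$. We have
\[
\Theta-2\lambda=r(0.1r^3+0.53r-0.49),
\]
which is negative for $r\le0.8$. Whenever it is nonpositive, the claim follows from $\gamma\le\frac43r^3$. Otherwise $r>0.8$, and we use $\gamma/4\le\frac16$. The function $r^3/3-\frac16-(\Theta-2\lambda)$ is positive at $r=0.8$. Its derivative is
\[
r^2-0.4r^3-1.06r+0.49\ge0.6r^2-1.06r+0.49>0,
\]
so it is positive on $[0.8,1]$.
\end{proof}

\paragraph{Polynomial-time implementation.} We first record a stability bound. Let $y$ and $\tilde y$ be two families of rates, both at most $1.4x$, and let $\eta(t):=\max_f|y_f(t)-\tilde y_f(t)|/x_f$. Couple the clocks so that they share rings at rate $\min\{y_f,\tilde y_f\}$.

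Suppose that a vertex is free at time $t$ in exactly one of the two processes. Consider the ring that matched it in the other. Either this ring is unshared, or the other endpoint of its edge already had different statuses in the two processes. Iterating, we find a walk from the vertex along rings with decreasing times that ends in an unshared ring. The expected number of such walks is at most $\e^{1.4}\int_0^t\eta$. Hence, for all vertices $u$ and $v$,
\begin{equation}\label{eq:stab}
\big|\Pr\nolimits_y[u,v\in S_t]-\Pr\nolimits_{\tilde y}[u,v\in S_t]\big|\le2\e^{1.4}\int_0^t\eta .
\end{equation}

Now let $y$ be the rates \eqref{eq:rates}, and let $\delta>0$. The coefficients $c_j$ decay factorially, so we can compute each $K_e$ to accuracy $\delta$ by truncating its series. We define rates $\tilde y$ that are constant on the intervals $[i\delta,(i+1)\delta)$, in increasing order of $i$. On each interval we evaluate \eqref{eq:rates} at time $i\delta$, replacing the probability by an empirical estimate of $\Pr_{\tilde y}[u,v\in S_{i\delta}]$. With $O(\delta^{-2}\log(|E|/\delta))$ simulations per interval, all estimates are accurate to within $\delta$, except with probability $\delta$. Condition on this event.

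Since $z_e/x_e\ge\frac3{16}$, the right-hand side of \eqref{eq:rates}, divided by $x_e$, is $O(1)$-Lipschitz in the time, in $K_e$ and in the probability. The probability is itself $O(1)$-Lipschitz in time. So \eqref{eq:stab} gives $\eta(t)\le O(\delta)+O(\int_0^t\eta)$, and Gr\"onwall's inequality gives $\eta=O(\delta)$.

The scheme uses $\tilde a_e:=\min\{1,\tilde y_e\e^{-\tilde\Lambda_e}/x_e\}$, which is within $O(\delta)$ of $a_e$. The corresponding rates are $x_e\tilde a_e(t)/(1-x_e\int_0^t\tilde a_e)$. They are at most $\tilde y_e$, and within $O(\delta)x_e$ of $y_e$. Since $F_e(t)$ is the probability that $u$ and $v$ are free at time $t$ in $G-e$, it changes by $O(\delta)$, again by \eqref{eq:stab}. By Lemma~\ref{lem:basic}, the scheme is $(\frac12-O(\delta))$-balanced. Taking $\delta$ to be a small multiple of $\eps$ completes the proof of Theorem~\ref{thm:bip}.\qed

\section{Omitted Proofs of Section \ref{sec:gen}}\label{app:gen}

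\begin{proof}[Proof of Fact~\ref{fact:nu}]
(a) For $x\le\frac12$ we have $\kappa=x$, and the claims are clear. For $x>\frac12$ we have $\kappa=2-x-\frac1{2x}$. The AM--GM inequality gives $\kappa\le x$, $\kappa\le2-\sqrt2$ and $\kappa-x/2\le2-\sqrt3$.

(b) If $x,x'\le\frac12$, this follows from convexity of the square. Otherwise, by symmetry, let $x>\frac12$. The function $\nu(x)+x'^2-\frac12(x+x')^2$ is decreasing in $x'\in[0,1-x]$, and vanishes at $x'=1-x$.

(c) Both claims are clear for $t\le0.7$. For $t>0.7$, using $x\ge\kappa$, we have
\[
\ln a_e(t)\le\ln(1+0.6\kappa)-0.7\kappa(1-0.4\kappa)\le-0.1\kappa+0.1\kappa^2+0.072\kappa^3\le0,
\]
where the last step uses $\kappa\le0.586$. Finally, writing $\nu=\nu(x)$,
\[
y_e(t)\e^{-\Lambda_e(t)}=(b+\nu)\,\e^{-bt-\nu(t-0.7)}\ge b\,\e^{-bt}\,(1+\nu)\,\e^{-0.3\nu}\ge b\,\e^{-bt}.\qedhere
\]
\end{proof}

\end{document}
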